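# Perturbations of Extremal Kerr Spacetime: Nonresonance and Late-time Tails to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, with error bounds, the complete late-time expansion generated by the two branch points of the Teukolsky Green function of extremal Kerr spacetime. It holds for every integer spin and every fixed azimuthal number $m\neq0$, after summation over multipoles, within any bounded frequency window. It covers finite radii, future null infinity, and all transverse derivatives on the event horizon. We also give explicitly the first correction to the known tail from the superradiant bound. The derivation requires that no near-horizon exponent be resonant. We prove that this is always so, by showing that the spin-weighted spheroidal eigenvalues are irrational at nonzero rational spheroidicity.

## I. Introduction

Linear perturbations of a Kerr black hole obey Teukolsky's separable equation [1], and their tails come from singularities of the Green function on the real frequency axis [2]. Below extremality the only such singularity is a branch point at $\omega=0$. The series of Leaver [3] and of Mano, Suzuki and Takasugi (MST) [4] allow one to expand about it, and the resulting tails are known to third order [5,6]. At extremality a second branch point appears at the superradiant bound. It produces a slow oscillating tail [7] and the nonaxisymmetric version [8,9] of the Aretakis instability [10].

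For the extremal black hole, only leading terms have been computed. Casals and Zimmerman [11] extended the MST method to this case and found the leading tail of each mode from the origin. The leading tail of each mode from the superradiant bound was found by matched asymptotic expansions [8,9]. On the rigorous side, Teixeira da Costa [12] proved mode stability. Gajic [13] proved the leading asymptotics of scalar waves of fixed $m$ under an integrability assumption, and indicated a correction of relative size $\ln u/u$ at null infinity. Higher orders in extremal Kerr are left open in the recent work [6].

There are three obstacles to going further. The near-horizon exponent $h$ depends on the frequency, which generates logarithms. Infinitely many multipoles must be controlled. Finally, the matching coefficients contain $\Gamma(1-2h)$, so they break down if $2h$ is an integer, and $h$ is defined only through an eigenvalue problem.

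Here we remove all three. We prove that $h(h-1)$ is irrational for every nonaxisymmetric mode [Eq. (20)]. We obtain exact convergent representations of the transfer function at both branch points [Eqs. (23) and (28)]. We then invert them to all orders and sum over multipoles. The main result is Eq. (35), with the powers listed in Table I. The terms from the superradiant bound are all given by one formula, Eq. (30).

Our statements concern the part of the Green function in an arbitrary bounded frequency window containing both branch points. We prove no estimate for $|\omega|\to\infty$, and so we do not claim a theorem on the Cauchy problem of the kind treated in [13].

Several ideas are borrowed. Monodromy was applied to black hole scattering in [14], and connection formulas of the form (12) were obtained from conformal field theory in [15]. Our arithmetic argument uses the André–Chudnovsky–Katz theorem [16], in the way it is applied to holonomic sequences in [17], together with van Hoeij's local analysis of recurrences [18].

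Section II sets up the problem and Sec. III constructs series solutions. Section IV proves nonresonance. Sections V and VI treat the two branch points, Sec. VII sums over multipoles, and Sec. VIII collects the results. Appendix A contains the inversion estimates. As in [11], we take $c=G=1$ and $a=M=1/2$, so that the horizon frequency is $1$.

## II. Perturbations of extremal Kerr

### A. Retarded Green function

Let $x=r-1/2$. In Boyer–Lindquist coordinates and the Kinnersley tetrad, the Green function for integer spin $s$ is [11]

$$
G=-\frac{x'^{2s}}{2\pi}\sum_{\ell,m}\int e^{-i\omega t+im\phi}\,Z\,\tilde g(x,x')\,d\omega,\qquad Z=S(\theta)S(\theta').\tag{1}
$$

Here $\ell\ge\ell_0:=\max(|m|,|s|)$. The spin-weighted spheroidal harmonic $S$ has unit norm for real $\omega$ and is continued analytically. With $\xi=\cos\theta$ and, from now on, $c=\omega/2$, it obeys

$$
\big((1-\xi^2)S'\big)'+\Big[c^2\xi^2-2cs\xi-\frac{m^2+s^2+2ms\xi}{1-\xi^2}+E\Big]S=0 .\tag{2}
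$$

For real $c$ the eigenvalue $E$ is real, simple and analytic. First-order perturbation theory gives

$$
E=\ell(\ell+1)-\frac{2ms^2c}{\ell(\ell+1)}+O(c^2).\tag{3}
$$

We fix $m\ge1$, so that $\ell\geq1$. Negative $m$ follows by complex conjugation with $(m,\omega,\theta,\theta')\to(-m,-\omega^*,\pi-\theta,\pi-\theta')$.

### B. Radial Teukolsky equation

Define

$$
P=-i\omega,\quad p=-i(\omega-m),\quad z=2Px,\quad w=\frac px,\quad \eta=zw,\quad \chi_\pm=P\pm s .\tag{4}
$$

Writing the radial function as $x^{-s-1/2}\psi$, and $D=x\partial_x$, the radial equation of [11] becomes

$$
D^2\psi=Q\psi,\qquad Q=\mu^2+\chi_+z+\frac{z^2}4+\chi_-w+\frac{w^2}4,\qquad \mu^2=E+\frac14-\frac{7\omega^2}4 .\tag{5}
$$

It is invariant under $(z,\chi_+)\leftrightarrow(w,\chi_-)$. The upgoing and ingoing solutions are fixed by

$$
\psi_{\rm up}\sim e^{-z/2}z^{-1/2-\chi_+}\quad(z\to+\infty),\qquad \psi_{\rm in}\sim e^{-w/2}w^{-1/2-\chi_-}\quad(w\to+\infty).\tag{6}
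$$

By the standard Volterra construction [19], $\psi_{\rm up}$ is entire in $\ln z$ and in the parameters $(\mu^2,\chi_\pm,\eta)$, where $w=\eta/z$. The same holds for $\psi_{\rm in}$ with $\ln w$ in place of $\ln z$.

The bracket $\langle f,g\rangle=g\,Df-f\,Dg$ of two solutions is independent of $x$. We set $\mathcal W=\langle\psi_{\rm in},\psi_{\rm up}\rangle$. Mode stability [12] states that $\mathcal W\ne0$ for real $\omega\notin\{0,m\}$.

### C. Transfer function

At finite radius, $\tilde g=(xx')^{-s-1/2}\gamma_F$, with $\gamma_F$ given below.

On the horizon we use $v=t+r_*$, where $r_*=x+\ln x-1/(2x)$, together with the angle $\phi-1/(2x)$ and a regular tetrad. This multiplies $\tilde g$ by $x^{2s}e^{i\omega r_*+im/(2x)}$. We then take $d\ge0$ derivatives in $x$ at $x=0$.

At null infinity we use $u=t-r_*$ and take the limit of $x^{2s+1}e^{-i\omega r_*}\tilde g$.

Omitting the factor $x'^{-s-1/2}$ in the last two cases, the three transfer functions are

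$$
\gamma_F=\frac{\psi_{\rm in}(x_<)\psi_{\rm up}(x_>)}{\mathcal W},\qquad
\gamma_H=\mathcal E_d\,p^{-1/2-\chi_--d}\,\frac{\psi_{\rm up}(x')}{\mathcal W},\qquad
\gamma_I=(2P)^{-1/2-\chi_+}\frac{\psi_{\rm in}(x')}{\mathcal W}.\tag{7}
$$

Here $\mathcal E_d$ is $d!$ times the coefficient of $w^{-d}$ in the asymptotic series of $e^{-\eta/(2w)}e^{w/2}w^{1/2+\chi_-}\psi_{\rm in}$. It is a polynomial in the parameters, and

$$
\mathcal E_d\big|_{\eta=0}=(-1)^d\big(\tfrac12+\chi_-+\mu\big)_d\big(\tfrac12+\chi_--\mu\big)_d .\tag{8}
$$

Let $\zeta$ be any smooth, compactly supported function equal to $1$ near $\omega=0$ and $\omega=m$. Let $\tau$ stand for $t$, $v$ or $u$, and $\gamma$ for the corresponding function in (7). We study

$$
\mathcal G=\sum_{\ell\ge\ell_0}\mathcal G_\ell,\qquad \mathcal G_\ell(\tau)=\frac1{2\pi}\int\zeta(\omega)\,e^{-i\omega\tau}Z\gamma\,d\omega ,\tag{9}
$$

along the real axis, indented above $0$ and $m$. Up to the elementary factors removed above, $\mathcal G$ is the response to a source whose time profile has Fourier transform $\zeta$.

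By mode stability the integrand is smooth away from $0$ and $m$. Hence, up to $O(\tau^{-\infty})$, only the nonanalytic parts at these two points contribute to $\mathcal G_\ell$.

## III. Series solutions

In this section $\mu$, $\chi_\pm$ and $\eta$ are independent complex parameters, and $\eta$ is small.

### A. Floquet solutions

Assume $2\mu\notin\mathbb Z$. Put $e_n=z^n$ for $n\ge0$ and $e_n=w^{-n}$ for $n\le0$, so that $De_n=ne_n$. We seek $\psi=x^\sigma\Phi$ with $\Phi=\sum_n\varphi_ne_n$ and $\varphi_0=1$. We work in the Banach space with norm $\sum|\varphi_n|R^{|n|}$, where $R>1$ is as large as we wish. Equation (5) reads

$$
\big[(n+\sigma)^2-\mu^2\big]\varphi_n=(V\Phi)_n,\qquad V=Q-\mu^2 .\tag{10}
$$

Since $zw=\eta$, multiplication by $V$ is a bounded operator that depends polynomially on $\eta$. At $\eta=0$ it strictly increases $|n|$.

For $\sigma$ near $\mu$ and $n\neq0$, the bracket in (10) is nonzero and grows like $n^2$. The equations with $n\ne0$ therefore involve an operator $1-K$ with $K$ compact. At $\eta=0$ this operator is injective, as one sees from a nonzero coefficient with least $|n|$. It is thus invertible for small $\eta$, and the $\varphi_n$ are holomorphic in $\sigma$ and the parameters. In particular, $\varphi_{\pm1}=\chi_\pm/(1\pm2\mu)$ at $\eta=0$, $\sigma=\mu$.

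The remaining equation is

$$
\sigma^2-\mu^2=\eta(\chi_+\varphi_{-1}+\chi_-\varphi_1)+\tfrac14\eta^2(\varphi_2+\varphi_{-2}).
$$

As $\mu\ne0$, the implicit function theorem gives a holomorphic solution

$$
\sigma=\hat\sigma+O(\eta^2),\qquad \hat\sigma^2:=\mu^2-\frac{2\chi_+\chi_-\eta}{4\mu^2-1}.\tag{11}
$$

Call the resulting series $\Phi_+$. Starting from $-\mu$ gives a second series $\Phi_-$. The two exponents sum to an integer, because the bracket of the two solutions is a nonzero constant. By continuity they sum to zero.

We thus have solutions $x^{\pm\sigma}\Phi_\pm$, convergent for $|z|,|w|<R$. Their bracket is holomorphic in the parameters:

$$
\mathcal N:=\langle x^\sigma\Phi_+,x^{-\sigma}\Phi_-\rangle=2\sigma+O(\eta).
$$

The renormalized angular momentum of [11] is $\nu=\sigma-1/2$.

### B. Connection coefficients

Write

$$
\psi_{\rm up}=a_+z^\sigma\Phi_++a_-z^{-\sigma}\Phi_-,\qquad \psi_{\rm in}=b_+w^\sigma\Phi_-+b_-w^{-\sigma}\Phi_+ .\tag{12}
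$$

The $a_\pm$ are holomorphic at $\eta=0$, since they are quotients of brackets that can be evaluated at $z=1$, $w=\eta$. The $b_\pm$ follow from them by $\chi_+\leftrightarrow\chi_-$.

To compute them through first order, note that $\sqrt z\,\psi$ solves a Schrödinger equation in $z$ with potential

$$
\frac14+\frac{\chi_+}z+\frac{\mu^2-1/4}{z^2}+\frac{\chi_-\eta}{z^3}+\frac{\eta^2}{4z^4}.
$$

Up to $O(\eta^2z^{-3})$, this is the Whittaker potential of index $\hat\sigma$ in the variable $z-z_0$, where $z_0=2\chi_-\eta/(4\mu^2-1)$. The Volterra equation then gives, locally uniformly in $\ln z$,

$$
\sqrt z\,\psi_{\rm up}=e^{-z_0/2}\,W_{-\chi_+,\hat\sigma}(z-z_0)+O(\eta^2).\tag{13}
$$

This step needs only $4\mu^2\ne1$.

Let $T$ denote continuation along $x\to e^{2\pi i}x$. For $2\mu\notin\mathbb Z$ we project (13) onto the two eigenspaces of $T$, using the expression of $W$ in terms of the Whittaker functions $M_{-\chi_+,\pm\hat\sigma}$. Comparing the coefficients of $z^{\pm\sigma}$ gives

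$$
a_\pm=\frac{\Gamma(\mp2\sigma)}{\Gamma(\frac12\mp\sigma+\chi_+)}\Big[1-\frac{z_0(1+\chi_+)}2-\frac{z_0\chi_+}{1\pm2\sigma}\Big]+O(\eta^2).\tag{14}
$$

We also need $\mathcal S:=\langle T\psi_{\rm up},\psi_{\rm up}\rangle$, which is entire in the parameters. For $2\mu\notin\mathbb Z$, Eq. (12) gives $\mathcal S=2i\sin(2\pi\sigma)\mathcal Na_+a_-$. At $\eta=0$ this is evaluated by the reflection formula, and the result extends to all $\mu$ by continuity. Equation (13) then yields, whenever $4\mu^2\ne1$,

$$
\mathcal S=\frac{-2\pi i\,e^{-z_0}}{\Gamma(\frac12+\hat\sigma+\chi_+)\,\Gamma(\frac12-\hat\sigma+\chi_+)}+O(\eta^2).\tag{15}
$$

## IV. Nonresonance of the critical exponents

At the superradiant bound $c=m/2$ is rational. In this section we prove the following.

*If $c$ is a nonzero rational number, every eigenvalue $E$ of Eq. (2) is irrational.*

We suppose that $E$ is rational and derive a contradiction.

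### A. Recurrence relation

Let $\alpha=|m+s|$, $\beta=|m-s|$, $\rho=(1-\xi)^\alpha(1+\xi)^\beta$ and $S=\rho^{1/2}e^{c\xi}f$. The function $f$ is regular at both finite singular points, so it is entire. It has exponential type, because the coefficients of its equation, in monic form, are bounded at infinity.

Let $J=\rho^{-1}\partial_\xi(1-\xi^2)\rho\,\partial_\xi$ and $\epsilon=E+c^2-\ell_0(\ell_0+1)$. Then $\mathcal Lf=0$, where $\mathcal L$ and its adjoint for the weight $\rho$ are

$$
\begin{aligned}
\mathcal L&=J+2c\big[(1-\xi^2)\partial_\xi-(\ell_0+1+s)\xi\big]+c(\beta-\alpha)+\epsilon,\\
\mathcal L^\dagger&=J-2c\big[(1-\xi^2)\partial_\xi-(\ell_0+1-s)\xi\big]-c(\beta-\alpha)+\epsilon .
\end{aligned}\tag{16}
$$

Both raise the degree of a polynomial by one. They are therefore tridiagonal in the monic Jacobi polynomials $\pi_n$ (compare [20]). With $L=n+\ell_0$, the standard data of these polynomials are

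$$
\frac{\|\pi_n\|^2}{\|\pi_{n-1}\|^2}=\frac{(L^2-m^2)(L^2-s^2)}{L^2(4L^2-1)},\qquad \frac{\int\xi\pi_n^2\rho}{\|\pi_n\|^2}=-\frac{ms}{L(L+1)},
$$

and $J\pi_n=[\ell_0(\ell_0+1)-L(L+1)]\pi_n$. The off-diagonal entries follow from the leading coefficients of $\mathcal L\xi^n$ and $\mathcal L^\dagger\xi^n$. The diagonal entries follow from $(\mathcal L+\mathcal L^\dagger)/2=J-2cs\xi+\epsilon$.

Put $y_L=(2c)^n(\ell_0+1-s)_n\int_{-1}^1f\pi_n\rho\,d\xi$. The identity $\int f\,(\mathcal L^\dagger\pi_n)\rho=0$ becomes

$$
\begin{gathered}
y_{L+1}=\mathsf b_Ly_L+\mathsf c_Ly_{L-1},\\
\mathsf b_L=L(L+1)-E-c^2-\frac{2cms^2}{L(L+1)},\qquad \mathsf c_L=\frac{4c^2(L^2-s^2)^2(L^2-m^2)}{L^2(4L^2-1)} .
\end{gathered}\tag{17}
$$

Here $\mathsf c_{\ell_0}=0$, while $\mathsf c_L\ne0$ for $L>\ell_0$. Since $f\neq0$, it follows that $y_{\ell_0}\ne0$ and that $y_L$ does not vanish for all large $L$. We normalize $y_{\ell_0}=1$.

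### B. An integer sequence

Choose a positive integer $q$ such that $qc$, $qc^2$ and $qE$ are integers. Then $q\mathcal L^\dagger\xi^j$ has integer coefficients and leading term $2qc(j+\ell_0+1-s)\xi^{j+1}$. By induction,

$$
(2qc)^j(\ell_0+1-s)_j\int f\xi^j\rho\,d\xi\in\mathbb Z .
$$

Moreover, $\binom{2L}n\pi_n=2^nP_n^{(\alpha,\beta)}$ has integer coefficients. Hence

$$
U_n:=q^n\binom{2L}{n}y_L=(2qc)^n\frac{(\ell_0+1-s)_n}{n!}\int_{-1}^1f^{(n)}(1-\xi^2)^n\rho\,d\xi\tag{18}
$$

is an integer. The second equality is Rodrigues' formula. As $f$ has exponential type, $|f^{(n)}|\le C^{n+1}$ on $[-1,1]$. So $U_n$ and $y_L$ grow at most geometrically.

We now use the André–Chudnovsky–Katz theorem [16]. It states that if a power series with integer coefficients has a positive radius of convergence and satisfies a linear differential equation with polynomial coefficients, then its equation of least order is Fuchsian.

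By (17), the generating series of $U_n$ satisfies such an equation. A regular singularity at the origin gives a recurrence $\sum_{i=0}^Iq_i(n)U_{n-i}=0$ with polynomials $q_i$, where $q_0\neq0$ and $\deg q_i\le\deg q_0$. Consequently, for large $L$,

$$
y_L=\sum_{i=1}^Ir_i(L)\,y_{L-i},
$$

with rational functions $r_i$ that are bounded at infinity. Every solution of this recurrence grows at most geometrically.

Using (17), reduce this recurrence to the form $A(L)y_L+A'(L)y_{L-1}=0$, with $A$ and $A'$ rational. If both vanished identically, every solution of (17) would grow at most geometrically. That is impossible, because the Casoratian of two independent solutions is multiplied by $-\mathsf c_L\sim-c^2L^2$ at each step.

Therefore $y_L/y_{L-1}=r(L)$ for large $L$, where $r$ is a nonzero rational function. It is bounded at infinity, and it satisfies identically

$$
r(L)\,r(L+1)=\mathsf b_L\,r(L)+\mathsf c_L .\tag{19}
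$$

### C. Absence of rational solutions

Equation (19) gives $r=-\mathsf c_L/(\mathsf b_L-r(L+1))=-c^2\big(1-1/L+O(L^{-2})\big)$. Writing $r$ as a product over its zeros and poles, we conclude that

$$
\sum_{a\in\mathbb C}a\operatorname{ord}_ar=1 .
$$

We now compute this sum modulo integers. Equation (19) can be written

$$
\mathsf M(L)\binom{r(L)}1=r(L)\binom{r(L+1)}1,\qquad \mathsf M(L)=\begin{pmatrix}\mathsf b_L&\mathsf c_L\\1&0\end{pmatrix}.
$$

Fix $a\notin\mathbb Z$ and compose these relations for $L=a+j+\varepsilon$, $|j|\le K$. For large $K$ the two end vectors are regular and nonzero at $\varepsilon=0$.

If $2a\notin\mathbb Z$, each matrix is holomorphic and invertible at $\varepsilon=0$. The orders of $r$ on $a+\mathbb Z$ then sum to zero.

If $a\in\frac12+\mathbb Z$, the only exceptional factor is $\mathsf M(\frac12+\varepsilon)\mathsf M(-\frac12+\varepsilon)$. Its entries have at most simple poles. Its determinant has a pole of order exactly two, because $s$ and $m$ are integers. It is thus $\varepsilon^{-1}$ times a holomorphic invertible matrix, and the orders of $r$ on $\frac12+\mathbb Z$ sum to $-1$.

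The class $\mathbb Z$ contributes an integer. Hence $\sum a\operatorname{ord}_ar\in\frac12+\mathbb Z$, which is the desired contradiction.

Let $\sigma_\ell$ be the value of $\mu$ at $\omega=m$. We have shown that

$$
\sigma_\ell^2=E\big|_{c=m/2}+\frac14-\frac{7m^2}4\ \notin\ \mathbb Q .\tag{20}
$$

In particular, no nonzero integer multiple of $\sigma_\ell$ is an integer. We choose $\sigma_\ell>0$ if $\sigma_\ell^2>0$ (supplementary modes), and $\sigma_\ell=-i\delta$ with $\delta>0$ otherwise (principal modes). The exponent of the Introduction is $h=\frac12\pm\sigma_\ell$.

## V. Branch point at the origin and tail

At $P=0$ we have $\mu=\mu_0:=\ell+\frac12$, which is resonant. We therefore replace the Floquet exponents by the monodromy operator. We identify solutions with their Cauchy data at a fixed radius, so that $T$ and $\psi_{\rm in}$ are holomorphic near $P=0$.

### A. Structure of the upgoing solution

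At $P=0$, Eq. (5) has the solutions $e^{\mp w/2}w^{-1/2\pm s}$ times polynomials in $1/w$, since the asymptotic series terminate for $\ell\ge|s|$. Thus $T=-1$ there. Also $\det T=1$ for all $P$. We may write $-T=e^{2\pi iB}$ with $B$ holomorphic, traceless and $O(P)$. Then $B^2=\kappa^2$ is a holomorphic scalar.

Continuing $\psi_{\rm up}$ once around $P=0$ continues it once around $z=0$, and so applies $T$. Hence

$$
f:=(2P)^{\mu_0}P^{-B}\psi_{\rm up}
$$

is single valued.

To estimate $f$, let $\chi_\pm$ and $\eta$ depend on $P$ as in (4), but let $\mu$ vary freely on the circle $|\mu-\mu_0|=1/4$. There (12) applies, and $\operatorname{Re}2\sigma>2$. At fixed $x$, uniformly on the circle and for $|\arg P|\le\pi$,

$$
(2P)^{\hat\sigma}\psi_{\rm up}=F_0(\mu)+PF_1(\mu)+O(P^2\ln P),\qquad F_0=\frac{\Gamma(2\mu)}{\Gamma(\frac12+\mu+s)}\,x^{-\mu}\Phi_-\big|_{P=0}.
$$

The left side is holomorphic in $\mu$ inside the circle. By Cauchy's formula the same estimate holds for $|\mu-\mu_0|\le1/8$, with $F_0$ and $F_1$ replaced by their Cauchy integrals. This leaves $F_0$ unchanged, because $w^\mu\Phi_-|_{P=0}=w^{-1/2}M_{s,\mu}(w)$ is already holomorphic there.

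Now give $\mu$ its physical value. In (11) the linear term from (3) cancels against the term in $\eta=2m\omega+O(\omega^2)$, so $\hat\sigma=\mu_0+O(P^2)$. We obtain

$$
(2P)^{\mu_0}\psi_{\rm up}=f_0+Pf_1+O(P^2\ln P),\qquad f_0=\frac{(2\ell)!}{(\ell+s)!}\,x^{-\mu_0}\big(1+O(1/x)\big).\tag{21}
$$

Thus $f$ is bounded, and hence holomorphic, with $f(0)=f_0$. The left side of (21) is $P^Bf$. The absence of a term in $P\ln P$ shows that $Bf=O(P^2)$.

Next, $-T=\cos2\pi\kappa+iB\sin(2\pi\kappa)/\kappa$, and $P^B$ preserves brackets. With (15) this gives

$$
\langle Bf,f\rangle=(2P)^{2\ell+1}\frac{i\kappa\,\mathcal S}{\sin2\pi\kappa}=(-1)^{\ell-s}\,2^{2\ell+1}\frac{(\ell-s)!}{(\ell+s)!}\,P^{2\ell+2}\big(1+O(P)\big).\tag{22}
$$

So $Bf=\tilde\kappa f+O(P^{2\ell+2})$ for a scalar $\tilde\kappa=O(P^2)$. Applying $B$ again shows that $\kappa^2=O(P^4)$.

### B. Transfer function

Define

$$
\Lambda=\frac{\tanh(\kappa\ln P)}\kappa,\qquad \mathcal W_0=\langle\psi_{\rm in},f\rangle,\qquad \mathcal W_1=\langle\psi_{\rm in},Bf\rangle=O(P^2).
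$$

Then $(2P)^{\mu_0}\psi_{\rm up}=\cosh(\kappa\ln P)(f+\Lambda Bf)$. The two-dimensional identity $\mathcal W_0Bf-\mathcal W_1f=\langle Bf,f\rangle\psi_{\rm in}$ gives the exact formulas

$$
\frac{\psi_{\rm up}}{\mathcal W}=\frac f{\mathcal W_0}+\frac{\langle Bf,f\rangle\,\Lambda\,\psi_{\rm in}}{\mathcal W_0(\mathcal W_0+\Lambda\mathcal W_1)},\qquad
\gamma_I=\frac{(2P)^{\ell-s-P}\,\psi_{\rm in}(x')}{\cosh(\kappa\ln P)(\mathcal W_0+\Lambda\mathcal W_1)} .\tag{23}
$$

At $P=0$ we have $\psi_{\rm in}=\frac{(2\ell)!}{(\ell-s)!}(im)^{-\mu_0}\mathcal R$, where the static solution $\mathcal R$ behaves as $x^{\mu_0}$ at infinity. By (21), $\mathcal W_0(0)\neq0$ and

$$
\frac{\psi_{\rm in}}{\mathcal W_0}\bigg|_{P=0}=\frac{(\ell+s)!}{(2\ell+1)!}\,\mathcal R .
$$

It follows that $\gamma_F$ and $\gamma_H$ are holomorphic functions plus $P^{2\ell+2}\ln P$ times a convergent series in $P$ and $P^2\ln P$. Likewise, $\gamma_I$ is $P^{\ell-s}$ times a convergent series in $P$ and $P\ln P$.

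### C. Late-time tail

By Appendix A we may invert these series term by term. For an integer $n\ge0$ and $i\geq1$, the term $P^n\ln^iP$ gives $\tau^{-n-1}$ times a polynomial in $\ln\tau$ of degree $i-1$. For $i=1$ it gives $(-1)^{n+1}n!\,\tau^{-n-1}$. The origin therefore contributes the asymptotic series

$$
\sum_{n\ge0}\tau^{-k_\ell-n}\,\Pi_{\ell n}(\ln\tau).\tag{24}
$$

At finite radius and on the horizon, $k_\ell=2\ell+3$ and $\deg\Pi_{\ell n}\le n/2$. At null infinity, $k_\ell=\ell-s+2$ and $\deg\Pi_{\ell n}\le n$. With $Z$ evaluated at $\omega=0$, the leading coefficients are

$$
\begin{aligned}
\Pi^F_{\ell0}&=(-1)^{\ell-s+1}\,2^{2\ell+1}\frac{(2\ell+2)!\,(\ell-s)!\,(\ell+s)!}{[(2\ell+1)!]^2}\,Z\,\mathcal R(x)\mathcal R(x'),\\
\Pi^I_{\ell0}&=(-1)^{\ell-s+1}\,2^{\ell-s}\frac{(\ell-s+1)!\,(\ell+s)!}{(2\ell+1)!}\,Z\,\mathcal R(x').
\end{aligned}\tag{25}
$$

The horizon coefficient is obtained from $\Pi^F_{\ell0}$ by replacing $\mathcal R(x)$ with $\mathcal E_d\,(im)^{\ell+s-d}(\ell-s)!/(2\ell)!$.

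## VI. Branch point at the critical frequency and tail

### A. Transfer function

By (20), Sec. III applies near $p=0$, with $\sigma(0)=\sigma_\ell$. The quantities $\sigma$, $a_\pm$, $b_\pm$, $\mathcal N$, $\Phi_\pm$ and $\psi_{\rm up}$ are all holomorphic in $p$ there.

At $p=0$ we have $\chi_\pm=\pm s-im$. Neither $\frac12+\sigma_\ell+\chi_\pm$ nor $\frac12-\sigma_\ell+\chi_\pm$ is an integer: each has imaginary part $-m$ if $\sigma_\ell$ is real, and half-odd real part otherwise. Hence $a_\pm$, $b_\pm$ and $\mathcal E_d$ are nonzero at $p=0$.

Equation (12) gives

$$
\mathcal W=\mathcal Na_-b_-\,\eta^{-\sigma}(1-X),\qquad X=Yp^{2\sigma},\qquad Y=(2P)^{2\sigma}\frac{a_+b_+}{a_-b_-}.\tag{26}
$$

Eliminating $\Phi_-$ from (12), we find

$$
\frac{\psi_{\rm in}}{\mathcal W}=\frac{z^\sigma\Phi_+}{\mathcal Na_-}+\frac{\psi_{\rm up}}{\mathcal Na_+a_-}\,\frac X{1-X}.\tag{27}
$$

The first term is holomorphic in $p$. So in all three cases

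$$
Z\gamma=\text{holomorphic}+H(p)\sum_{j\ge j_0}Y(p)^j\,p^{\lambda_j(p)},\tag{28}
$$

with the following holomorphic data.

- At finite radius, $j_0=1$, $\lambda_j=2j\sigma$ and $H=Z\psi_{\rm up}(x)\psi_{\rm up}(x')/(\mathcal Na_+a_-)$.
- At null infinity, $j_0=1$, $\lambda_j=2j\sigma$ and $H=Z(2P)^{-1/2-\chi_+}\psi_{\rm up}(x')/(\mathcal Na_+a_-)$.
- On the horizon, $j_0=0$, $\lambda_j=(2j+1)\sigma-\frac12+s+im-d-p$ and $H=Z\mathcal E_d(2P)^\sigma\psi_{\rm up}(x')/(\mathcal Na_-b_-)$.

We must check that the series converges. For supplementary modes $X\to0$ as $p\to0$. For principal modes we use (14), $\arg P\to-\pi/2$, and $|\Gamma(\frac12+s+iy)\Gamma(\frac12-s+iy)|=\pi/\cosh\pi y$. They give

$$
\big|Y(0)p^{2\sigma_\ell}\big|=\frac{\cosh\pi(m-\delta)}{\cosh\pi(m+\delta)}\;e^{\delta(2\arg p-\pi)} .\tag{29}
$$

This is bounded by a constant less than $1$ in a sector $|\arg p|<\pi/2+2\vartheta$, for some $\vartheta>0$. In both cases the series converges geometrically for small $p$ in such a sector.

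### B. Late-time tail

The exponents in (28) depend on $p$. To separate this dependence, define

$$
F_J(q,p)=H(q)\sum_{j\ge J}Y(q)^jp^{\lambda_j(q)} .
$$

For small $p$ in the sector and a small fixed $\varepsilon$, this function is holomorphic in the disc $|q|\le\varepsilon/|\ln|p||$. On that disc it is $O(|p|^{\operatorname{Re}\lambda_J(0)})$. Cauchy's estimate gives

$$
F_J(p,p)=\sum_{n<N}\frac{p^n}{n!}\,\partial_q^nF_J(0,p)+O\big(|p|^{\operatorname{Re}\lambda_J(0)+N}|\ln|p||^N\big).
$$

The same estimate holds for each single term of the series. The remainders are controlled in the time domain by (A1).

For a supplementary mode, $\operatorname{Re}\lambda_J(0)\to\infty$ as $J\to\infty$. We discard $F_J$ for large $J$ and expand the finitely many other terms.

For a principal mode we take $J=j_0$. By (29), the series for $\partial_q^nF_J(0,p)$ converges geometrically on the whole infinite sector. It can therefore be integrated term by term along the Hankel contour in (A2).

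In both cases the critical frequency contributes $e^{-im\tau}\sum_{j\ge j_0}\sum_{n\ge0}T_{\ell jn}(\tau)$, where

$$
T_{\ell jn}(\tau)=\frac1{n!}\,\frac{\partial^n}{\partial q^n}\left[\frac{H(q)\,Y(q)^j\,\tau^{-1-n-\lambda_j(q)}}{\Gamma(-n-\lambda_j(q))}\right]_{q=0}.\tag{30}
$$

Each term is $\tau^{-1-n-\lambda_j(0)}$ times a polynomial in $\ln\tau$ of degree at most $n$. For a principal mode, the sum over $j$ at fixed $n$ turns the coefficients of this polynomial into periodic functions of $\ln\tau$, with period $\pi/\delta$.

No $\lambda_j(0)$ is an integer. Off the horizon this follows from (20). On the horizon, $\lambda_j(0)$ is either nonreal or has half-odd real part. Since $Y(0)\ne0$ and $H(0)$ is not identically zero as a function of position, *none of the terms $T_{\ell j0}$ vanishes identically*.

### C. First correction

Let primes denote $p$ derivatives, let $\Psi=\Gamma'/\Gamma$ be the digamma function, and evaluate at $p=0$. Equation (30) gives

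$$
T_{\ell j1}=T_{\ell j0}\,\frac{1+\lambda_j}\tau\Big[\lambda_j'\big(\ln\tau-\Psi(-1-\lambda_j)\big)-\frac{H'}H-j\frac{Y'}Y\Big].\tag{31}
$$

From (11) and the Hellmann–Feynman formula,

$$
\sigma'=\frac i{2\sigma_\ell}\left[\int_{-1}^1\Big(s\xi-\frac{m\xi^2}2\Big)S^2\,d\xi-\frac{7m}2-\frac{4m(m^2+s^2)}{4\sigma_\ell^2-1}\right].\tag{32}
$$

From (14),

$$
Y=(2P)^{2\sigma}\frac{\Gamma(-2\sigma)^2}{\Gamma(2\sigma)^2}\prod_\pm\frac{\Gamma(\frac12+\sigma+\chi_\pm)}{\Gamma(\frac12-\sigma+\chi_\pm)}\Big[1-\frac{16\sigma\chi_+\chi_-\eta}{(4\sigma^2-1)^2}+O(\eta^2)\Big].\tag{33}
$$

Equations (13)–(15) give $\psi_{\rm up}$, $a_\pm$, $b_\pm$ and $\mathcal N$ to the same order. The correction (31) is thus explicit in Whittaker functions, gamma functions and the angular data.

The logarithms do occur. The coefficient of $\tau^{-1-n-\lambda_j}\ln^n\tau$ in (30) is

$$
\frac{HY^j(-\lambda_j')^n}{n!\,\Gamma(-n-\lambda_j)} .
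$$

On the horizon $\lambda_j'=(2j+1)\sigma'-1$. For a supplementary mode $\sigma'$ is purely imaginary, so $\lambda_j'$ never vanishes. For a principal mode it vanishes for at most one $j$. Apart from that possible exception, the degree $n$ is attained on the horizon for every $j$ and $n$.

## VII. Sum over multipoles

We now show that high multipoles are negligible to any given order. At finite radius we assume $x\ne x'$. In this section $C$ and $b$ denote positive constants independent of $\ell$ and $\omega$.

Take a rectangle in the $\omega$ plane containing the support of $\zeta$ in its interior, and slit it downward from $0$ and $m$. There $|\arg P|,|\arg p|\le\pi$.

The angular operator differs from its value at $c=0$ by a bounded operator, while the unperturbed gaps grow like $2\ell$. For large $\ell$, therefore, $E$ and $Z$ are holomorphic on the whole rectangle, $\mu^2=\mu_0^2+O(1)$, and the spectral projection has norm at most $2$ [21]. Sobolev embedding on the sphere gives $|Z|\le C\ell^4$.

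### A. Radial estimates

Put $y_-=\ln|p|-C_0$ and $y_+=C_0-\ln|P|$. Consider the path $\ln x=y+i\varphi(y)$, where

$$
\varphi=\arg p\ \ (y\le y_-),\qquad \varphi=0\ \ (y_-+\pi\le y\le y_+-\pi),\qquad \varphi=-\arg P\ \ (y\ge y_+),
$$

and $\varphi$ is linear in between. Thus $|\varphi'|\le1$.

Let $\Delta_-$ and $\Delta_+$ be the least distances, in $y$, from the source point and any finite field point to the left and right ends of the real segment. We fix $C_0$ so large that these points lie on the segment and $\Delta_\pm\ge1$. Then $e^{-\Delta_-}\le C|p|$ and $e^{-\Delta_+}\le C|P|$.

On this path each of $z$ and $w$ is either positive or bounded. Hence

$$
Q=\big(\mu_0^2+|z|^2/4+|w|^2/4\big)\big(1+O(1/\ell)\big),\qquad \operatorname{Re}\big[(1+i\varphi')\sqrt Q\big]\ge b\ell .
$$

The path is therefore progressive in the sense of the Liouville–Green theorem [19, Ch. 6, Thm. 11.1]. The variation of the error-control function is at most

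$$
C\int\frac{|z|+|z|^2+|w|+|w|^2}{(\ell^2+|z|^2+|w|^2)^{3/2}}\,dy=O(1/\ell).
$$

So $\psi_{\rm in}$ and $\psi_{\rm up}$ are proportional to $Q^{-1/4}\exp(\pm\int\sqrt Q\,d\ln x)$, with relative errors $O(1/\ell)$ in the functions and their derivatives. In particular, for $y_-\le y_1\le y_2\le y_+$,

$$
\mathcal W=2\sqrt Q\,\psi_{\rm in}\psi_{\rm up}\big(1+O(1/\ell)\big),\qquad \left|\frac{\psi_{\rm in}(y_1)}{\psi_{\rm in}(y_2)}\right|+\left|\frac{\psi_{\rm up}(y_2)}{\psi_{\rm up}(y_1)}\right|\le Ce^{-b\ell(y_2-y_1)} .\tag{34}
$$

The normalization (6) gives, at $y=y_-$,

$$
\psi_{\rm in}=(4Q)^{-1/4}e^{-w/2}w^{-\chi_-}\exp\Big[\int_{-\infty}^{y_-}\big(\sqrt Q-\tfrac w2-\chi_-\big)dy\Big]\big(1+O(1/\ell)\big).
$$

The integrand equals $(\mu_0^2+O(1))/(\sqrt Q+w/2+\chi_-)$ and has positive real part. Hence $|\psi_{\rm in}(y_-)|\ge b\ell^{-1/2}$, and similarly $|\psi_{\rm up}(y_+)|\ge b\ell^{-1/2}$. Inserting these bounds in (7), we obtain

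$$
|\gamma_F|\le Ce^{-b\ell|\ln(x/x')|},\qquad |\gamma_H|\le C\ell^C|p|^{-C}e^{-b\ell\Delta_-},\qquad |\gamma_I|\le C|P|^{-C}e^{-b\ell\Delta_+}.
$$

### B. Discontinuities across the cuts

Across the cut from $m$, $\psi_{\rm up}$ is continuous. The jump of $\psi_{\rm in}/\mathcal W$ has zero bracket with $\psi_{\rm up}$, so it is a multiple of $\psi_{\rm up}$. Evaluating it at $y_1=y_-+\pi$ with (34), we find that the multiple is $O(\ell^{-1}|\psi_{\rm up}(y_1)|^{-2})$.

The jumps of $\gamma_F$ and $\gamma_I$ are therefore $O(e^{-b\ell\Delta_-})$. For $\gamma_H$, the bound on the function itself suffices. The cut from the origin is treated in the same way, with the two ends of the path exchanged.

Fix $N$. For all sufficiently large $\ell$ we now have $|Z\gamma|\le C_Ne^{-b\ell}$ on the slit rectangle. The jump across the cut from $\omega_0\in\{0,m\}$ is at most $C_Ne^{-b\ell}|\omega-\omega_0|^{N+1}$.

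Represent $Z\gamma$ by Cauchy's formula on the slit rectangle. For real $\omega$, the distance to a point $\omega'$ of a cut is at least $|\omega'-\omega_0|$. We may thus differentiate $N$ times under the integral, and the $C^N$ norm of $Z\gamma$ on the support of $\zeta$ is at most $C_Ne^{-b\ell}$. Integration by parts in (9) gives

$$
|\mathcal G_\ell(\tau)|\le C_N\,e^{-b\ell}\,\tau^{-N}
$$

for all such $\ell$. These multipoles sum absolutely to $O(\tau^{-N})$.

## VIII. Summary and link with matched asymptotic expansions

The finitely many remaining multipoles are described by Secs. V and VI. Since $\sigma_\ell=\ell+O(1)$ and $k_\ell\to\infty$, the terms (24) and (30) of the discarded multipoles lie beyond the order considered. We have proved the following.

*Let $s$ be an integer and $m\ge1$, and fix a source radius $x'>0$. Take the field point at a finite radius $x\ne x'$, at future null infinity, or on the future horizon with any number $d$ of transverse derivatives. Then for every $N$, uniformly in $\theta$ and $\theta'$, as $\tau\to\infty$,*

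$$
\boxed{\;\mathcal G(\tau)=e^{-im\tau}\sum_{\ell,j,n}T_{\ell jn}(\tau)+\sum_{\ell,n}\tau^{-k_\ell-n}\,\Pi_{\ell n}(\ln\tau)+O(\tau^{-N}).\;}\tag{35}
$$

*The sums retain the terms whose power of $1/\tau$ has real part at most $N$. They are finite, except for the geometrically convergent sums over $j$ in the finitely many principal modes. The terms are given by (30) and (24), and they do not depend on the window $\zeta$.*

**Table I.** Terms in the expansion (35). The integers $n$ and $i$ are nonnegative, and the terms in the middle column carry the factor $e^{-im\tau}$.

| Field point | Critical frequency ($i\le n$) | Origin |
|---|---|---|
| Finite radius | $t^{-1-2j\sigma_\ell-n}\ln^it$, $\ j\ge1$ | $t^{-2\ell-3-n}\ln^it$, $\ i\le n/2$ |
| Horizon | $v^{d-s-1/2-im-(2j+1)\sigma_\ell-n}\ln^iv$, $\ j\ge0$ | $v^{-2\ell-3-n}\ln^iv$, $\ i\le n/2$ |
| Null infinity | $u^{-1-2j\sigma_\ell-n}\ln^iu$, $\ j\ge1$ | $u^{s-\ell-2-n}\ln^iu$, $\ i\le n$ |

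The leading powers in the last column are those of [11]. The leading powers in the middle column are those found by matched asymptotic expansions, including the tower of principal weights in [9]. That reference divides the modes according to the sign of $\sigma_\ell^2$. Equation (20) shows that the marginal case $\sigma_\ell=0$ never arises.

We can also decide which branch point dominates each mode, a question addressed in [11] only through large-$\ell$ asymptotics. The min–max principle gives

$$
-\frac{m^2}4-|s|m\le E\big|_{c=m/2}-\ell(\ell+1)\le|s|m .
$$

Hence $\sigma_\ell^2\le(\ell+\frac12)^2+s^2/7$, so that $\operatorname{Re}\sigma_\ell<\ell+1$ for $|s|\le2$. For these spins the critical frequency dominates every mode at finite radius and on the horizon.

At null infinity, contrary to the general statement in [11], the origin dominates for all sufficiently large $\ell$. It can also dominate the lowest multipole. For $s=\ell=2$ and $m=1$, the lower bound gives $1+2\sigma_\ell\ge4$, whereas the tail from the origin is $u^{-2}$.

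## Appendix A: Inversion at a branch point

Near either branch point, the integral (9) takes the form

$$
\mathcal I[F](\tau)=\frac1{2\pi i}\int\zeta_0\,e^{p\tau}F(p)\,dp ,
$$

apart from the factor $e^{-im\tau}$ at the critical frequency. Here $p$ stands for $p$ or $P$. The contour runs up the imaginary axis and passes to the right of $0$, and $\zeta_0$ is a cutoff equal to $1$ near $0$.

Suppose that $F$ is holomorphic and $O(|p|^a|\ln|p||^b)$ for small $p$ in the sector $|\arg p|<\pi/2+2\vartheta$, with $a$ real and $b\ge0$. Then

$$
\mathcal I[F]=O(\tau^{-1-a}\ln^b\tau).\tag{A1}
$$

To see this, take the indentation to have radius $1/\tau$. The semicircle obeys the stated bound. On the rest of the contour, Cauchy's estimate gives $F^{(J)}=O(|p|^{a-J}|\ln|p||^b)$. Integrating by parts $J>a+1$ times bounds both the boundary terms and the remaining integral as claimed.

Suppose next that $F$ is holomorphic on the whole sector and polynomially bounded at infinity. Let $\mathcal C$ be a Hankel contour whose ends go to infinity in the directions $\pm(\pi/2+\vartheta)$. Then

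$$
\mathcal I[F]=\frac1{2\pi i}\int_{\mathcal C}e^{p\tau}F\,dp+O(\tau^{-\infty}).\tag{A2}
$$

Indeed, the two contours may be made to coincide between points $\pm ik_0$, chosen where $\zeta_0$ is still identically $1$. Integrate the outer pieces by parts $J$ times. The boundary terms at $\pm ik_0$ agree, and the remaining integrals are $O(\tau^{-J})$.

For $F=p^\lambda$ the Hankel integral equals $\tau^{-1-\lambda}/\Gamma(-\lambda)$. Differentiating with respect to $\lambda$ gives the logarithmic terms used in Secs. V and VI.
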